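\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\allowdisplaybreaks

\begin{document}

\title{Global Axisymmetric Solutions to the 3D Navier--Stokes Equations with Only Vertical Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence and uniqueness of classical axisymmetric solutions with swirl for the 3D incompressible Navier--Stokes equations when viscosity acts only along the axis of symmetry. The fluid fills a half-space with a slip wall, or the whole space with a reflection symmetry, so there is no Poincar\'e inequality in the viscous direction. The initial swirl is small and vertically localized, while the meridional velocity may be arbitrarily large. Adapting an idea of F.~Lin and T.~Zhang, we use the transport equation for the vorticity to convert the missing $L^1$ in time estimate into bounds on time slices. This is done for one sign of the vorticity. The other sign turns out to be stabilizing.
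\end{abstract}

\section{Introduction.}
This paper concerns global classical solutions of the Navier--Stokes equations with viscosity in a single direction,
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\partial_t u+u\cdot\nabla u-\partial_z^2u+\nabla p=0,\qquad (t,x)\in\mathbb{R}^+\times\mathbb{R}^3,\\
\mathrm{div}\,u=0,\\
u|_{t=0}=u_0.
\end{array}
\right.
\end{equation}
Here $u$ is the velocity, $p$ is the pressure and $z=x_3$. We study axisymmetric flows $u=u^re_r+u^\theta e_\theta+we_z$, whose components depend on $(t,r,z)$ only, and we assume that
\begin{equation}\label{sym}
u^r\ \text{is even in }z,\qquad w\ \text{is odd in }z,\qquad u^\theta\ \text{is either even or odd in }z.
\end{equation}
Even swirl describes an axisymmetric flow in the half-space $\{z>0\}$ with the slip condition $w=\partial_zu^r=\partial_zu^\theta=0$ on the wall. Odd swirl is the symmetry used in the numerical search for singularities in \cite{LuoHou}.

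Let $b=u^re_r+we_z$ be the meridional velocity and $\omega^\theta=\partial_zu^r-\partial_rw$. As in \cite{HouLi}, set
$$
V=\frac{u^\theta}{r},\qquad \Omega=\frac{\omega^\theta}{r},\qquad
\phi=\frac1{r^2}\int_0^r w(t,r',z)\,r'dr' .
$$
With $L=\partial_t+b\cdot\nabla-\partial_z^2$, the system (\ref{NS}) becomes
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
LV=2\phi_zV,\\
L\Omega=\partial_z(V^2),\\
u^r=-r\phi_z,\qquad w_r=-r(\Omega+\phi_{zz}).
\end{array}
\right.
\end{equation}

When viscosity acts in two directions, small data give global solutions \cite{CDGG,Paicu}. With only one viscous direction the corresponding question in $\mathbb{R}^3$ is a well-known open problem; see \cite{LinWuZhu}. The closest result is due to Paicu and P.~Zhang \cite{PaicuZhang}. They obtained global small solutions in a slab that is bounded in the viscous direction, where the Dirichlet condition provides a Poincar\'e inequality. In the whole space, global small solutions are known when the fluid is coupled to a diffusive magnetic field near a nonzero constant state \cite{LinWuZhu,LaiWuZhangZhao}. In the plane, smooth solutions are always global and the issue is stability. For this we refer to the recent work of Paicu and Zhu \cite{PaicuZhu}, and to \cite{WangWuZhu,ShenWuZhu} for fractional dissipation.

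Axisymmetric flows without swirl are globally regular \cite{Lady,UY}, and this does not depend on viscosity. An MHD version with swirl-free velocity and only vertical viscosity was treated in \cite{JiuYuZheng}. For the fully viscous equations, a sufficiently small swirl may be added to an arbitrary meridional flow; see for example \cite{ZhangZhang,LeiZhang,LiuZhang}. Those proofs rely on radial viscosity.

We show that a small swirl theorem holds with no horizontal viscosity at all. To our knowledge, it is the first global existence result for finite energy solutions of (\ref{NS}) with nonzero swirl in a domain that is unbounded in the viscous direction. Below, $\|\cdot\|_q$ is the $L^q$ norm on $\{r>0,\,z>0\}$ for the measure $r\,drdz$, and $\|\cdot\|=\|\cdot\|_2$.

\begin{thm}\label{main}
For every $B\ge1$ there are constants $c_0,K>0$, depending only on $B$, with the following property. Let $k\geq4$ be an integer, and let $u_0\in H^k(\mathbb{R}^3)$ be divergence free, axisymmetric and satisfy (\ref{sym}). If
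\begin{equation}\label{data1}
\|u_0\|+\|\Omega_0\|+\|(1+z)\Omega_0\|_1\le B
\end{equation}
and
\begin{equation}\label{data2}
\varepsilon:=\|e^{z^2/8}V_0\|+\|e^{3z^2/16}V_0\|_4\le c_0,
\end{equation}
then (\ref{NS}) has a unique global solution $u\in C([0,\infty);H^k)$ with $u_z\in L^2_{loc}([0,\infty);H^k)$. For all $t\geq0$,
\begin{equation}\label{res1}
\big\|e^{\frac{z^2}{8(1+t)}}V(t)\big\|\le K\varepsilon(1+t)^{-1/4},\qquad \|\Omega(t)\|_1\le B+1,
\end{equation}
\begin{equation}\label{res2}
\|\Omega(t)\|^2+\int_0^t\|\Omega_z\|^2ds\le\|\Omega_0\|^2+K\varepsilon^4 .
\end{equation}
\end{thm}

In particular, any $C_c^\infty$ divergence free axisymmetric field satisfying (\ref{sym}) generates a global smooth solution once its swirl is multiplied by a small enough constant. The rate in (\ref{res1}) is that of the one-dimensional heat equation, with no loss. The theorem does not cover data without these symmetries, and for them the small data problem remains open.

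A formal count explains the difficulty. Vertical diffusion gives $V\sim t^{-1/2}$ on the scale $z\sim t^{1/2}$. The centrifugal term $\partial_z(V^2)$ then sustains $\Omega\sim t^{-1/2}$, so the stretching rate $\phi_z=-u^r/r$ is of order $t^{-1}$, which is not integrable. Moreover, any loss in the decay of $V$ returns, squared, in the stretching rate.

F.~Lin and T.~Zhang \cite{LinZhang} met a non-integrable stretching term of this kind in a complex fluid model. They used the transport equation to write the bad coefficient as a time derivative plus better terms. Our proof follows their scheme and has three ingredients:
\begin{description}
\item[(1)] an interpolation estimate, Lemma \ref{Linterp}, which bounds $w$ from above and below by radial integrals of the positive and negative vorticity, up to an error controlled by the energy dissipation;
\item[(2)] incompressibility, which makes the radial stretching a vertical derivative;
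\item[(3)] the transport equation for the positive vorticity, which reduces its $L^1$ in time estimate to bounds on time slices.
\end{description}
To describe (3), let $\tau=1+t$, and let $\Omega^+$ be the part of $\Omega$ generated in $\{z>0\}$ by the positive parts of the data and of the source. The main coefficient in the energy inequality for $V$ is $\tau^{-3/2}\int z\Omega^+dx$. The equation for $\Omega^+$ gives
\begin{equation}\label{idea}
\begin{split}
\int_0^T\tau^{-\frac32}\!\int z\Omega^+dxdt
={}&-2\tau^{-\frac12}\!\int z\Omega^+dx\,\Big|_0^T\\
&+2\int_0^T\tau^{-\frac12}\!\int\Big(w\Omega^++z\big(\partial_z(V^2)\big)_+\Big)dxdt .
\end{split}
\end{equation}
The last term is bounded by the dissipation of a Gaussian weighted energy, because
$$
z\,\partial_z(V^2)\le \tau\Big(V_z+\frac z{2\tau}V\Big)^2\qquad(z>0).
$$
The term $w\Omega^+$ is removed by the Cole--Hopf substitution \cite{Hopf}, which is also what allows large meridional data. We have no such estimate for the negative vorticity. However, it drives the fluid towards the wall and away from the axis, and so enters the energy inequality with a good sign.

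Gaussian weights for the heat equation are classical \cite{EK}. The norm $\|\Omega\|_1$ and the moment $\int z\Omega\,dx$ were used for flows without swirl in \cite{GS} and \cite{ChoiJeong} respectively.

Section \ref{S2} contains the \textit{a priori} estimates, and Section \ref{S3} the proof of Theorem \ref{main}. Two technical lemmas are proved in the Appendix.

\textbf{Notation.} Throughout, $\tau=1+t$, and $\int\cdot\,dx$ is the integral over $\{r>0,z>0\}$ against $r\,drdz$. Subscripts $t,r,z$ on functions denote derivatives. We write $\|h\|_{L^2_r}=(\int_0^\infty h^2r\,dr)^{1/2}$. For a function of $z$, $|\cdot|_q$ is the $L^q(0,\infty)$ norm and $Pv(z)=\int_z^\infty v(y)dy$. We put $h_\pm=\max(\pm h,0)$. Constants $C$ are absolute, and constants $K$ depend only on $B$.

\section{\textit{A priori} estimates}\label{S2}
In this section and in the Appendix, $u\in C([0,T];H^k)$ is an axisymmetric solution of (\ref{NS}) satisfying (\ref{sym}) and (\ref{data1}), with $\varepsilon<\infty$. On $z=0$ we have $w=\phi=\Omega=VV_z=0$, so the integrations by parts below produce no boundary terms. We use the energy identity
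\begin{equation}\label{energy}
\|u(t)\|^2+2\int_0^t\|u_z\|^2ds=\|u_0\|^2,
\end{equation}
the elementary inequality
\begin{equation}\label{trace}
\sup_z\|h\|_{L^2_r}^2\le2\|h\|\,\|h_z\|,
\end{equation}
and the known bounds for $\phi_z=-u^r/r$ (see \cite{HouLeiLi,LeiZhang}),
\begin{equation}\label{ell}
\|\nabla\phi_z\|\le C\|\Omega\|,\qquad \|\nabla^2\phi_z\|\le C\|\Omega_z\| .
\end{equation}

Define $\Omega^\pm$ on $\{z>0\}$ by the linear problems
$$
L\Omega^\pm=\big(\partial_z(V^2)\big)_\pm,\qquad \Omega^\pm|_{z=0}=0,\qquad \Omega^\pm|_{t=0}=(\Omega_0)_\pm .
$$
The drift $b$ is bounded, Lipschitz, divergence free and tangent to the wall. Hence these problems have unique finite energy solutions, which are nonnegative and integrable, and $\Omega=\Omega^+-\Omega^-$. Put
$$
n^\pm=\int_0^\infty\Omega^\pm r\,dr,\qquad F^\pm=\int_0^\infty w\Omega^\pm r\,dr,\qquad
S^\pm=\int_0^\infty\big(\partial_z(V^2)\big)_\pm r\,dr .
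$$
Integrating in $r$ gives
\begin{equation}\label{neq}
n^\pm_t-n^\pm_{zz}+F^\pm_z=S^\pm,\qquad n^\pm|_{z=0}=0 .
\end{equation}
The same equation holds for $n=n^++n^-$, $F=F^++F^-$, $S=S^++S^-$. Since $|F^\pm|\le\|w\|_\infty n^\pm$, it is a one-dimensional heat equation with bounded drift, and its source lies in $L^\infty(0,T;L^1\cap L^2)$. Therefore
$$
n^\pm\in C([0,T];L^1)\cap C((0,T];L^2)\cap L^2_{loc}((0,T];H^1_0).
$$

Our first lemma compares $w$ with $n^\pm$.

\begin{lem}\label{Linterp}
Let $a=\sup_r|w|$ and $A=(\|u\|\,\|\Omega\|)^{1/2}$. There is a function $g(t,z)\ge0$ such that
\begin{equation}\label{wbound}
-n^--g\le w\le n^++g,\qquad -n^--g\le 2\phi\le n^++g,
\end{equation}
\begin{equation}\label{gbound}
|a|_2+|g|_2\le CA,\qquad |g|_2^3\le CA\|u_z\|^2 .
\end{equation}
\end{lem}
\begin{proof}
As $2\phi$ is the mean of $w$ over a horizontal disc, it suffices to prove (\ref{wbound}) for $w$. By (\ref{sys}),
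$$
a^2\le2\int_0^\infty|w||w_r|\,dr=2\int_0^\infty|w||\Omega+\phi_{zz}|\,r\,dr,
$$
so (\ref{ell}) gives $|a|_2\le CA$. Let $d=\|u_z\|$. If $d\ge A$, take $g=a$.

Otherwise $0<d<A$, and $r_0:=d/\|\Omega\|$ is smaller than $R:=\|u\|/d$. Given $(r,z)$, choose $R'$ between $\max(r,R)$ and $2\max(r,R)$ with $|w(R',z)|\le R^{-1}\|w\|_{L^2_r}$. Then
$$
w(r,z)=w(R',z)+\int_r^{R'}\Omega\,r'dr'+\int_r^{R'}\phi_{zz}\,r'dr' .
$$
The first integral lies between $-n^-$ and $n^+$. We split the second at $r_0$, and use $r\phi_{zz}=-\partial_zu^r$ and $R'/\max(r,r_0)\le 2R/r_0$. This gives (\ref{wbound}) with
$$
g=R^{-1}\|w\|_{L^2_r}+r_0\|\phi_{zz}\|_{L^2_r}+\big(\log(2R/r_0)\big)^{1/2}\|\partial_zu^r\|_{L^2_r}.
$$
Since $R/r_0=A^2/d^2$, we obtain $|g|_2\le Cd\,(1+\log(A/d))^{1/2}\le Cd^{2/3}A^{1/3}$.
\end{proof}

We turn to the weighted energies of the swirl. Let
$$
G=\tau^{-1/2}e^{-z^2/(4\tau)},\qquad f=G^{-1/2}V,\qquad j=f_z+\frac z{4\tau}f,
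$$
$$
Y=\|f\|^2,\qquad D=\|j\|^2,\qquad Z=\int G^{-3}V^4dx .
$$
Then $Y(0)\le\varepsilon^2$ and $Z(0)\le\varepsilon^4$.

\begin{lem}\label{Lenergy}
The functions $Y,Z$ are finite and absolutely continuous on $[0,T]$, and
\begin{equation}\label{Yid}
Y'+2D=\int\Big(\frac z{2\tau}(w+4\phi)f^2-8\phi fj\Big)dx,
\end{equation}
\begin{equation}\label{crude}
Y'+D\le\Big(\frac1{8\tau}+C|a|_2^4\Big)Y,\qquad Z'\le\Big(\frac1{8\tau}+C|a|_2^4\Big)Z,
\end{equation}
\begin{equation}\label{Om}
\frac d{dt}\|\Omega\|^2+\|\Omega_z\|^2\le\tau^{-3/2}Z .
\end{equation}
\end{lem}
\begin{proof}
For $\lambda>0$ the function $G+\lambda$ solves the heat equation. For $q=2,4$, set
$$
h=V^{q/2}(G+\lambda)^{(1-q)/2},\qquad \gamma=-\frac{G_z}{G+\lambda}=\frac z{2\tau}\,\frac G{G+\lambda}.
$$
The first equation of (\ref{sys}) and integration by parts give
\begin{equation}\label{hid}
\frac d{dt}\|h\|^2+\frac{4(q-1)}q\Big\|h_z+\frac\gamma2h\Big\|^2=\int\big((q-1)\gamma wh^2-4q\,\phi hh_z\big)dx .
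\end{equation}
Since $G/(G+\lambda)$ decreases in $z$, we have $\gamma_z\le1/(2\tau)$. Expanding the square,
\begin{equation}\label{osc}
\begin{split}
H^2:=\|h_z\|^2+\Big\|\frac\gamma2h\Big\|^2&=\Big\|h_z+\frac\gamma2h\Big\|^2+\frac12\int\gamma_zh^2dx\\
&\le\Big\|h_z+\frac\gamma2h\Big\|^2+\frac{\|h\|^2}{4\tau}.
\end{split}
\end{equation}
By (\ref{trace}), the right side of (\ref{hid}) is at most
$$
C\|ah\|H\le C|a|_2\|h\|^{1/2}H^{3/2}\le\tfrac12H^2+C|a|_2^4\|h\|^2 .
$$
Hence
$$
\frac d{dt}\|h\|^2+\Big\|h_z+\frac\gamma2h\Big\|^2\le\Big(\frac1{8\tau}+C|a|_2^4\Big)\|h\|^2 .
$$
Thus $\sup_t\|h\|^2+\int_0^TH^2dt$ is bounded uniformly in $\lambda$, and by Fatou's lemma it is finite for $\lambda=0$. Dominated convergence now gives (\ref{hid}) for $\lambda=0$, and (\ref{Yid}) and (\ref{crude}) follow. Finally, the second equation of (\ref{sys}) yields
$$
\frac d{dt}\|\Omega\|^2+2\|\Omega_z\|^2=-2\int V^2\Omega_zdx\le\|\Omega_z\|^2+\|V\|_4^4,
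$$
and $G\le\tau^{-1/2}$ gives (\ref{Om}).
\end{proof}

The dissipation $D$ vanishes when $V$ has a Gaussian vertical profile, so we separate that profile. Write $f=c(t,r)G^{1/2}+\tilde f$, where $\int_0^\infty\tilde fG^{1/2}dz=0$ for each $r$. Then
$$
Y=\sqrt\pi\,\|c\|_{L^2_r}^2+\|\tilde f\|^2,\qquad \tilde f_z+\frac z{4\tau}\tilde f=j .
$$
The Poincar\'e inequality for the Gaussian measure of variance $2\tau$, applied to the even extension of $V/G$, gives $\|\tilde f\|^2\le2\tau D$. Together with the identity in (\ref{osc}) for $\tilde f$ and $\lambda=0$, this shows that
\begin{equation}\label{split}
\|f\|_{L^2_r}^2\le2YG+2\|\tilde f\|_{L^2_r}^2,\qquad \|\tilde f\|^2\le Y,\qquad
\|\tilde f_z\|^2+\Big\|\frac z{4\tau}\tilde f\Big\|^2\le2D .
\end{equation}

We can now estimate the sources in (\ref{neq}). For $z>0$,
$$
\partial_z(V^2)=G\Big(2fj-\frac z\tau f^2\Big)\le\frac\tau z\,Gj^2,
$$
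and consequently
\begin{equation}\label{Splus}
|zS^+|_1\le\tau^{1/2}D .
\end{equation}
For the total source, put $S_1=\min(S,\,2Y\tau^{-1}zG^2)$ and $S_2=S-S_1$. By (\ref{split}),
$$
0\le\frac{S_2}G\le2\|f\|_{L^2_r}\|j\|_{L^2_r}+\frac{2z}\tau\|\tilde f\|_{L^2_r}^2,
\qquad\text{so}\qquad |S_2/G|_1\le C(YD)^{1/2}.
$$
Since $z^\alpha G\le C\tau^{(\alpha-1)/2}$ for $0\le\alpha\le1$, it follows that
\begin{equation}\label{S12}
|z^\alpha S_1|_1\le C\tau^{\frac{\alpha-2}2}Y,\qquad |z^\alpha S_2|_1\le C\tau^{\frac{\alpha-1}2}(YD)^{1/2}.
\end{equation}

The next lemma is the main estimate of the paper.

\begin{lem}\label{Lkey}
There is $\eta>0$, depending only on $B$, such that if
\begin{equation}\label{boot}
\|\Omega(t)\|\le2B,\qquad Y(t)+\int_0^tD\,ds\le\eta\qquad(0\le t\le T),
\end{equation}
then for $0\le t\le T$,
\begin{equation}\label{key}
Y(t)+\int_0^tD\,ds\le K\varepsilon^2,\qquad
\|\Omega(t)\|^2+\int_0^t\|\Omega_z\|^2ds\le\|\Omega_0\|^2+K\varepsilon^4,
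\end{equation}
and $\|\Omega(t)\|_1\le B+1$. The constant $K$ does not depend on $T$.
\end{lem}
\begin{proof}
By (\ref{energy}), (\ref{gbound}) and the first bound in (\ref{boot}),
\begin{equation}\label{g0}
\sup_{[0,T]}\big(|a|_2+|g|_2\big)+\int_0^T|g|_2^3dt\le K .
\end{equation}
Put $\varrho=|g|_2^4+\tau^{-1/2}|g|_2^2+\tau^{-3/4}|g|_2$. Since $\tau^{-3/2}$ and $\tau^{-9/8}$ are integrable, H\"older's inequality gives
\begin{equation}\label{g1}
\int_0^T\varrho\,dt\le K,\qquad\int_0^t|g|_2^2ds\le Kt^{1/3}.
\end{equation}

Let $\delta\in(0,\frac18]$ be a small absolute constant. The conditions on it appear in (\ref{Zgrow}), Lemma \ref{Llin} and Lemma \ref{Lker}. Define
$$
\beta(t,z)=\delta\min\big(z/\tau,\ \tau^{-1/2}\big),\qquad
\mathcal E[v]=\tau^{-1/2}|Pv|_2^2+\tau^{1/2}|v|_2^2 .
$$
We need two facts about $n^\pm$, whose proofs are deferred to the Appendix. The first says that the meridional flow eventually becomes small on the parabolic scale, and it fixes $\eta$. The second is the $L^1$ in time estimate.

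\begin{lem}\label{Lsmall}
There are $T_1\ge1$ and $\eta\in(0,\delta^2]$, depending only on $B$, such that (\ref{boot}) implies $|n(t)|_1\le B+1$ on $[0,T]$. If moreover $T>2T_1$, there is $t_0\in[T_1,2T_1]$ such that
$$
|zn(t_0)|_1\le K,\qquad \mathcal E[n](t)\le\delta^2\quad(t_0\le t\le T).
$$
\end{lem}

\begin{lem}\label{LL1}
Assume (\ref{boot}) and $T>2T_1$, with $\eta,T_1,t_0$ as in Lemma \ref{Lsmall}. Then
$$
\Lambda:=\tau^{-3/2}|zn^+|_1+\tau^{-1/2}|n^+|_2^2+\tau^{-1/2}|(n-\beta)_+|_2^2
$$
satisfies $\int_{t_0}^T\Lambda\,dt\le K$.
\end{lem}

We continue the proof of Lemma \ref{Lkey}. The $L^1$ bound follows from $\|\Omega\|_1\le|n|_1$. By (\ref{crude}), (\ref{g0}) and Gronwall's inequality,
\begin{equation}\label{early}
Y(t)+\int_0^tD\,ds\le K\varepsilon^2,\qquad Z(t)\le K\varepsilon^4\qquad\big(t\le\min(T,2T_1)\big).
\end{equation}
In view of (\ref{Om}), we may therefore assume $T>2T_1$ and work on $[t_0,T]$. There $|n|_2^2\le\delta^2\tau^{-1/2}$. Since $a\le n+g$, (\ref{crude}) gives, for small $\delta$,
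\begin{equation}\label{Zgrow}
Z'\le\Big(\frac1{8\tau}+\frac{C\delta^4}\tau+C|g|_2^4\Big)Z\le\Big(\frac1{4\tau}+C\varrho\Big)Z .
\end{equation}
Thus $Z\le K\varepsilon^4\tau^{1/4}$, and (\ref{Om}) proves the second estimate in (\ref{key}).

For $Y$ no growth can be allowed. From (\ref{Yid}) and $8|\phi fj|\le j^2+16\phi^2f^2$,
\begin{equation}\label{Y1}
Y'+D\le\int\Big(\frac z{2\tau}w+\frac{2z}\tau\phi+16\phi^2\Big)f^2dx .
\end{equation}
Let $m=n^++(n-\beta)_++g$. We claim that
\begin{equation}\label{point}
\frac{2z}\tau\phi+16\phi^2\le\frac z\tau(n^++g)+16m^2 .
\end{equation}
Indeed, (\ref{wbound}) gives $-\beta-m\le2\phi\le n^++g$. This proves (\ref{point}) when $\phi>0$. If $-\beta\le\phi\le0$, then $16\phi^2\le16\delta z|\phi|/\tau\le2z|\phi|/\tau$, so the left side is nonpositive. If $\phi<-\beta$, then $|\phi|\le m$, and (\ref{point}) holds again.

We insert (\ref{point}) and $w\le n^++g$ into (\ref{Y1}) and use (\ref{split}):
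$$
Y'+D\le\int_0^\infty\Big(\frac{3z}{\tau}(n^++g)+32m^2\Big)\big(YG+\|\tilde f\|_{L^2_r}^2\big)dz=:I_1+I_2,
$$
where $I_1$ is the part containing $YG$. Since $G\le\tau^{-1/2}$ and $|zG/\tau|_2=C\tau^{-3/4}$,
$$
I_1\le CY\big(\tau^{-3/2}|zn^+|_1+\tau^{-3/4}|g|_2+\tau^{-1/2}|m|_2^2\big)\le C(\Lambda+\varrho)Y .
$$
By (\ref{trace}) and (\ref{split}), $\|m\tilde f\|^2\le C|m|_2^2(YD)^{1/2}$. Hence
$$
I_2\le12\Big\|\frac z{4\tau}\tilde f\Big\|\,\|m\tilde f\|+32\|m\tilde f\|^2\le\frac12D+C|m|_2^4Y .
$$
Both $n^+$ and $(n-\beta)_+$ are at most $n$, and $|n|_2^2\le\tau^{-1/2}$. So $|m|_2^4\le C(\Lambda+\varrho)$, and altogether
$$
Y'+\tfrac12D\le C(\Lambda+\varrho)Y\qquad\text{on }[t_0,T].
$$
The first estimate in (\ref{key}) now follows from (\ref{g1}), (\ref{early}), Lemma \ref{LL1} and Gronwall's inequality.
\end{proof}

\begin{rem}
The symmetry (\ref{sym}) enters through the Dirichlet condition in (\ref{neq}). It makes the freely evolving part of $\Omega$ decay faster than the critical rate $t^{-1/2}$. Without it, the vertical mean of $\Omega$ need not vanish, and we do not know a substitute for Lemma \ref{LL1}.
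\end{rem}

\section{Proof of Theorem \ref{main}}\label{S3}
The term $-\partial_z^2u$ has a good sign in every $H^k$ energy estimate. The local theory of the Euler equations and the Beale--Kato--Majda criterion \cite{BKM,MB} therefore apply to (\ref{NS}).

\begin{thm}\label{local}
Let $k\geq4$, and let $u_0\in H^k(\mathbb{R}^3)$ be divergence free. Then (\ref{NS}) has a unique maximal solution $u\in C([0,T^*);H^k)$, and $u_z\in L^2_{loc}([0,T^*);H^k)$. If $T^*<\infty$, then $\int_0^{T^*}\|\mathrm{curl}\,u\|_\infty dt=\infty$.
\end{thm}

By uniqueness, axisymmetry and (\ref{sym}) are preserved. Since there is no radial smoothing, we must check that our bounds on $\Omega$ suffice for continuation.

\begin{lem}\label{Lcont}
Let the solution in Theorem \ref{local} be axisymmetric and satisfy (\ref{sym}). If $\sup_{t<T^*}\|\Omega\|^2+\int_0^{T^*}\|\Omega_z\|^2dt<\infty$, then $T^*=\infty$.
\end{lem}
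\begin{proof}
Suppose that $T^*<\infty$. We write $L^pX$ for $L^p(0,T^*;X)$, and set $\zeta=\omega^\theta$ and $Q=Vu^\theta$. We have
\begin{equation}\label{two}
Lu^\theta=\phi_zu^\theta,\qquad L\zeta=-\phi_z\zeta+Q_z .
\end{equation}

\textit{Step 1.} By (\ref{ell}) and Agmon's inequality, $\phi_z\in L^4L^\infty$ and $\nabla\phi_z\in L^2L^4$. The $L^q$ estimates for $L$, with $2\le q\le\infty$, give $V,u^\theta\in L^\infty(L^2\cap L^\infty)$. Testing the equation for $\zeta$ with $\zeta$ and $\zeta^3$, and integrating $Q_z$ by parts, we get $\zeta\in L^\infty(L^2\cap L^4)$ and $\zeta_z\in L^2L^2$. Since $\mathrm{div}\,b=0$ and $\mathrm{curl}\,b=\zeta e_\theta$,
$$
\nabla b\in L^\infty(L^2\cap L^4),\qquad b\in L^\infty L^\infty,\qquad \nabla b_z\in L^2L^2 .
$$

\textit{Step 2.} Let $(h,q)$ be $(u^\theta,0)$ or $(\zeta,Q)$. In both cases $h\in L^\infty L^4$ and $h/r\in L^\infty L^2$. Differentiating (\ref{two}) and using $\partial_ru^r=\phi_z-w_z$, we find
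$$
Lh_r=\pm(\phi_zh)_r+q_{rz}+(w_z-\phi_z)h_r-w_rh_z .
$$
We test with $h_r$, and integrate by parts in $z$ in the terms containing $q_{rz}$, $w_z$ and $h_z$:
\begin{align*}
\frac12\frac d{dt}\|h_r\|^2+\|h_{rz}\|^2\le{}&2\|\phi_z\|_\infty\|h_r\|^2+\|h\|_4\|\phi_{rz}\|_4\|h_r\|+\int|hw_{rz}h_r|dx\\
&+\big(\|q_r\|+2\|w\|_\infty\|h_r\|+\|h\|_4\|w_r\|_4\big)\|h_{rz}\| .
\end{align*}
For each $z$,
\begin{equation}\label{radial}
\sup_rh^2\le2\|h/r\|_{L^2_r}\|h_r\|_{L^2_r}.
\end{equation}
Together with (\ref{trace}), this gives
\begin{align*}
\int|hw_{rz}h_r|dx&\le C\|h/r\|^{1/2}\|w_{rz}\|\,\|h_r\|\,\|h_{rz}\|^{1/2}\\
&\le\tfrac14\|h_{rz}\|^2+C\|h/r\|^{2/3}\|w_{rz}\|^{4/3}\|h_r\|^2 .
\end{align*}
By Step 1 and Gronwall's inequality, $h_r\in L^\infty L^2$ and $h_{rz}\in L^2L^2$ provided $q_r\in L^2L^2$. This applies first to $u^\theta$. It then applies to $\zeta$, because $Q_r=2V\partial_ru^\theta-V^2$.

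\textit{Step 3.} Now (\ref{radial}) and (\ref{trace}) give $\zeta\in L^2L^\infty$. Also
$$
\zeta_t-\zeta_{zz}=-b\cdot\nabla\zeta-\phi_z\zeta+2V\partial_zu^\theta\in L^2L^2,
$$
so $\zeta_{zz}\in L^2L^2$. As $|\nabla(\zeta_ze_\theta)|^2=\zeta_{rz}^2+\zeta_{zz}^2+\Omega_z^2$, we obtain $b_z\in L^2H^2\subset L^2L^\infty$. The remaining entries of $\nabla b$ are
$$
u^r/r=-\phi_z,\qquad\partial_ru^r=\phi_z-w_z,\qquad w_r=\partial_zu^r-\zeta .
$$
Hence $\nabla b\in L^2L^\infty$. The other two components of the vorticity satisfy
$$
L\omega^r=(\omega^r\partial_r+\omega^z\partial_z)u^r,\qquad L\omega^z=(\omega^r\partial_r+\omega^z\partial_z)w,
$$
so they are bounded by the maximum principle. This contradicts Theorem \ref{local}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $u$ be the maximal solution, and let $\eta$ and $K\geq1$ be the constants of Lemma \ref{Lkey}. Choose $c_0$ so that $Kc_0^2\le\eta/2$ and $Kc_0^4\le B^2$. The inequalities (\ref{boot}) are strict at $t=0$, and their left sides are continuous in time. Whenever they hold on $[0,T]$ with $T<T^*$, Lemma \ref{Lkey} improves them to
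$$
\|\Omega(t)\|\le\sqrt2\,B,\qquad Y(t)+\int_0^tD\,ds\le\eta/2 .
$$
Thus (\ref{boot}) and the conclusions of Lemma \ref{Lkey} hold on $[0,T^*)$. Lemma \ref{Lcont} gives $T^*=\infty$. Since $Y=\tau^{1/2}\|e^{z^2/(8\tau)}V\|^2$, those conclusions are (\ref{res1}) and (\ref{res2}).
{\hfill$\square$\medskip}

\section*{Appendix}
\setcounter{equation}{0}\setcounter{lem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelem}{A.\arabic{lem}}

It remains to prove Lemmas \ref{Lsmall} and \ref{LL1}. Both use the integrated form of (\ref{neq}). If
\begin{equation}\label{veq}
v_t-v_{zz}+\Phi_z=\sigma,\qquad v|_{z=0}=0,
\end{equation}
then $N=Pv$ satisfies
\begin{equation}\label{Neq}
N_t-N_{zz}=\Phi+P\sigma,\qquad N_z|_{z=0}=0 .
\end{equation}
Note that $|P\sigma|_2\le|z^{1/2}\sigma|_1$ by Minkowski's inequality, and that $|P\sigma|_1=|z\sigma|_1$ for $\sigma\ge0$. In particular, $Pn^\pm\in C([0,T];L^1)$ by (\ref{data1}) and (\ref{S12}).

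The following lemma is the nonlinear form of (\ref{idea}).

\begin{lem}\label{LCH}
Let $(v,\sigma)$ be $(n,S)$ or $(n^+,S^+)$, and put $M[v]=\int_0^\infty(e^{3Pv}-1)dz$. Then
\begin{equation}\label{CH0}
3|zv|_1\le M[v]\le3e^{3|v|_1}|zv|_1,
\end{equation}
\begin{equation}\label{CH}
\frac d{dt}M[v]+3|v|_2^2\le3e^{3|v|_1}\big(|g|_2^2+|z\sigma|_1\big).
\end{equation}
\end{lem}
\begin{proof}
We have $0\le N=Pv\le|v|_1$, which gives (\ref{CH0}). In both cases $w\le n^++g\le v+g$, so the flux satisfies $\Phi\le(v+g)v\le2v^2+g^2$. By (\ref{Neq}) and $N_z=-v$,
\begin{align*}
\frac d{dt}M[v]&=3\int_0^\infty e^{3N}\big(-3v^2+\Phi+P\sigma\big)dz\\
&\le3\int_0^\infty e^{3N}\big(-v^2+g^2+P\sigma\big)dz,
\end{align*}
and (\ref{CH}) follows.
\end{proof}

\begin{lem}\label{Llin}
Let $v$ be a finite energy solution of (\ref{veq}) with $\mathcal E[v]<\infty$, on a time interval where $|n|_2^2\le\delta^2\tau^{-1/2}$. Suppose that $|\Phi|\le(n+g)|v|+\Phi_0$. If $\delta$ is small, then
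\begin{equation}\label{lin}
\frac d{dt}\mathcal E[v]+\frac1{8\tau}\mathcal E[v]\le C|g|_2^4\,\mathcal E[v]+C\tau^{1/2}\big(|\Phi_0|_2^2+|z^{1/2}\sigma|_1^2\big).
\end{equation}
\end{lem}
\begin{proof}
Let $N=Pv$ and $R=\Phi+P\sigma$. The $L^2$ estimates for (\ref{Neq}) and (\ref{veq}) give
\begin{align*}
\frac d{dt}\mathcal E[v]+\frac12\tau^{-3/2}|N|_2^2&+\frac32\tau^{-1/2}|v|_2^2+2\tau^{1/2}|v_z|_2^2\\
&=2\int_0^\infty\big(\tau^{-1/2}N+\tau^{1/2}v_z\big)R\,dz .
\end{align*}
By Young's inequality,
$$
\frac d{dt}\mathcal E[v]+\frac1{4\tau}\mathcal E[v]+\tau^{1/2}|v_z|_2^2\le5\tau^{1/2}|R|_2^2 .
$$
Since $|v|_\infty^2\le2|v|_2|v_z|_2$, we have
$$
5|R|_2^2\le|v_z|_2^2+C|n+g|_2^4|v|_2^2+C|\Phi_0|_2^2+C|z^{1/2}\sigma|_1^2 .
$$
Finally $|n+g|_2^4\le8\delta^4/\tau+8|g|_2^4$, and (\ref{lin}) follows for small $\delta$.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{Lsmall}.}
In this proof, constants $K$ are independent of $T_1$ and $\eta$ until these are fixed. Let $t\le\min(T,2T_1)$. By (\ref{S12}) and (\ref{boot}),
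$$
\int_0^t\big(|S|_1+|zS|_1\big)ds\le C\eta T_1^{1/2}\le1,
$$
provided $\eta$ is small in terms of $T_1$. As $n\ge0$ vanishes at the wall,
$$
|n(t)|_1\le\|\Omega_0\|_1+\int_0^t|S|_1ds\le B+1 .
$$
Lemma \ref{LCH} and (\ref{g1}) then give
\begin{equation}\label{mom}
|zn(t)|_1+\int_0^t|n|_2^2ds\le KT_1^{1/3}.
\end{equation}

Suppose now that $T>2T_1$. By (\ref{mom}), there is $t_0\in[T_1,2T_1]$ with $|n(t_0)|_2^2\le KT_1^{-2/3}$. At that time we also have $|Pn|_2^2\le|n|_1|zn|_1\le KT_1^{1/3}$. Thus
$$
\mathcal E[n](t_0)\le KT_1^{-1/6}.
$$
We have $|F|\le(n+g)n$. Therefore, for $t\geq t_0$ and as long as $\mathcal E[n]\le\delta^2$, Lemma \ref{Llin} and (\ref{S12}) give
$$
\frac d{dt}\mathcal E[n]+\frac1{8\tau}\mathcal E[n]\le C\varrho\,\mathcal E[n]+\frac{C\eta^2}\tau+C\eta D .
$$
We multiply by $\tau^{1/8}$ and apply Gronwall's inequality. By (\ref{g1}) and (\ref{boot}),
$$
\mathcal E[n](t)\le K\big(T_1^{-1/6}+\eta^2\big).
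$$
Choose first $T_1$ large and then $\eta\le\delta^2$ small, so that the right side is at most $\delta^2/2$ and $C\eta T_1^{1/2}\le1$. By continuity, $\mathcal E[n]\le\delta^2$ on all of $[t_0,T]$. On this interval
\begin{equation}\label{mass}
|n|_1^2=(Pn)^2\big|_{z=0}\le2|Pn|_2|n|_2\le\mathcal E[n]\le1 .
\end{equation}
With (\ref{mom}), this proves the lemma.
{\hfill$\square$\medskip}

To estimate $(n-\beta)_+$, we need to know that the slowly decaying part of $n$ vanishes linearly at the wall.

\begin{lem}\label{Lker}
Under the assumptions of Lemma \ref{LL1}, let $v$ solve (\ref{veq}) on $[t_0,T]$ with $v(t_0)=0$, $\sigma=S_1$ and $|\Phi|\le n\min(n,\beta)$. If $\delta$ is small, then $|v|\le\beta$.
\end{lem}
\begin{proof}
The function $\bar v=4\delta^2z\tau^{-1}e^{-z^2/(4\tau)}$ satisfies $\bar v_t-\bar v_{zz}=\bar v/(2\tau)\ge S_1$, because $Y\le\delta^2$. By comparison, the contribution of $S_1$ to $v$ lies between $0$ and $\bar v\le4\delta\beta$.

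Extend $\Phi$ evenly in $z$, and let $\Gamma_s$ be the heat kernel on $\mathbb{R}$ at time $s$. The contribution of $\Phi$ is $-\int_{t_0}^t\Gamma'_{t-t'}*\Phi(t')\,dt'$. From $|n|_2^2\le\delta^2\tau^{-1/2}$ we get
\begin{equation}\label{Phi}
|\Phi|_1\le\delta^2\tau^{-1/2},\qquad|\Phi|_2\le\delta^2\tau^{-3/4},\qquad|\Phi/z|_2\le\delta^2\tau^{-5/4}.
\end{equation}
The function $\Gamma_s'*\Phi$ is odd, and for $z>0$ we claim
\begin{align}
|\Gamma_s'*\Phi(z)|&\le C\min\big(s^{-1},\,zs^{-3/2}\big)|\Phi|_1,\label{k1}\\
|\Gamma_s'*\Phi(z)|&\le Cs^{-3/4}\min\big(|\Phi|_2,\ z\,|\Phi/z|_2\big).\label{k2}
\end{align}
All but the last bound follow from Young's inequality and the mean value theorem. For the last one, put $\kappa(y)=y\Gamma_s'(y)$ and subtract the value at $z=0$:
$$
\Gamma_s'*\Phi(z)=\int_{\mathbb{R}}\Big(z\Gamma_s'(z-y)-\kappa(z-y)+\kappa(-y)\Big)\frac{\Phi(y)}y\,dy .
$$
The bracket has $L^2_y$ norm at most $z(\|\Gamma_s'\|_{L^2}+\|\kappa'\|_{L^2})=Czs^{-3/4}$, as required.

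We use (\ref{k1}) when $1+t'\le\tau/2$, where $t-t'\ge\tau/2$, and (\ref{k2}) otherwise. By (\ref{Phi}), each range contributes at most $C\delta^2\min(\tau^{-1/2},z/\tau)$. Hence $|v|\le C\delta\beta\le\beta$.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{LL1}.}
By (\ref{mass}), $|n^+|_1\le1$ on $[t_0,T]$. We multiply (\ref{CH}) for $n^+$ by $\tau^{-1/2}$ and use (\ref{Splus}):
$$
\frac12\tau^{-3/2}M[n^+]+3\tau^{-1/2}|n^+|_2^2\le-\frac d{dt}\big(\tau^{-1/2}M[n^+]\big)+C(\varrho+D).
$$
Integrate in time. The slice at $T$ has a good sign, and the slice at $t_0$ is at most $K$ by (\ref{CH0}) and Lemma \ref{Lsmall}. With (\ref{CH0}), (\ref{g1}) and (\ref{boot}), this bounds the integrals of the first two terms of $\Lambda$.

For the third term, split the flux as $F=F_1+F_2$, where
$$
F_1=\frac{\min(n,\beta)}{n+g}\,F
$$
and $F_1=0$ if $n+g=0$. Since $|F|\le(n+g)n$,
$$
|F_1|\le n\min(n,\beta),\qquad|F_2|\le n\big((n-\beta)_++g\big).
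$$
Let $n_1$ solve (\ref{veq}) with $(\Phi,\sigma)=(F_1,S_1)$ and $n_1(t_0)=0$. Then $n_2=n-n_1$ solves it with $(F_2,S_2)$ and $n_2(t_0)=n(t_0)$. Lemma \ref{Lker} gives $n\le\beta+|n_2|$. Consequently
$$
(n-\beta)_+\le|n_2|,\qquad|F_2|\le(n+g)|n_2|+\beta g .
$$
We apply Lemma \ref{Llin} with $\Phi_0=\beta g$, and use $\beta\le\tau^{-1/2}$ and (\ref{S12}):
$$
\frac d{dt}\mathcal E[n_2]+\frac1{8\tau}\mathcal E[n_2]\le C\varrho\,\mathcal E[n_2]+C\varrho+CYD .
$$
The integrals of $\varrho$ and $YD$ are at most $K$, and $\mathcal E[n_2](t_0)\le\delta^2$. Gronwall's inequality therefore yields
$$
\int_{t_0}^T\tau^{-1/2}|(n-\beta)_+|_2^2\,dt\le\int_{t_0}^T\tau^{-1}\mathcal E[n_2]\,dt\le K,
$$
which completes the proof.
{\hfill$\square$\medskip}

\begin{thebibliography}{99}

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984), 61--66.

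\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, Fluids with anisotropic viscosity, M2AN Math. Model. Numer. Anal. 34 (2000), 315--335.

\bibitem{ChoiJeong} K. Choi, I.-J. Jeong, On vortex stretching for anti-parallel axisymmetric flows, arXiv:2110.09079.

\bibitem{EK} M. Escobedo, O. Kavian, Variational problems related to self-similar solutions of the heat equation, Nonlinear Anal. 11 (1987), 1103--1133.

\bibitem{GS} T. Gallay, V. \v{S}ver\'ak, Remarks on the Cauchy problem for the axisymmetric Navier--Stokes equations, Confluentes Math. 7 (2015), 67--92.

\bibitem{Hopf} E. Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, Comm. Pure Appl. Math. 3 (1950), 201--230.

\bibitem{HouLeiLi} T. Y. Hou, Z. Lei, C. Li, Global regularity of the 3D axi-symmetric Navier--Stokes equations with anisotropic data, Comm. Partial Differential Equations 33 (2008), 1622--1637.

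\bibitem{HouLi} T. Y. Hou, C. Li, Dynamic stability of the three-dimensional axisymmetric Navier--Stokes equations with swirl, Comm. Pure Appl. Math. 61 (2008), 661--697.

\bibitem{JiuYuZheng} Q. Jiu, H. Yu, X. Zheng, Global well-posedness for axisymmetric MHD system with only vertical viscosity, J. Differential Equations 263 (2017), 2954--2990.

\bibitem{Lady} O. A. Ladyzhenskaya, Unique global solvability of the three-dimensional Cauchy problem for the Navier--Stokes equations in the presence of axial symmetry, Zap. Nauchn. Sem. LOMI 7 (1968), 155--177.

\bibitem{LaiWuZhangZhao} S. Lai, J. Wu, J. Zhang, X. Zhao, Global stability and sharp decay estimates for 3D MHD equations with only vertical dissipation near a background magnetic field, Adv. Math. (2026).

\bibitem{LeiZhang} Z. Lei, Q. S. Zhang, Criticality of the axially symmetric Navier--Stokes equations, Pacific J. Math. 289 (2017), 169--187.

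\bibitem{LinZhang} F. Lin, T. Zhang, Global small solutions to a complex fluid model in three dimensional, Arch. Ration. Mech. Anal. 216 (2015), 905--920.

\bibitem{LinWuZhu} H. Lin, J. Wu, Y. Zhu, Global solutions to 3D incompressible MHD system with dissipation in only one direction, SIAM J. Math. Anal. 55 (2023), 4570--4598.

\bibitem{LiuZhang} Y. Liu, P. Zhang, On the global well-posedness of 3-D axi-symmetric Navier--Stokes system with small swirl component, Calc. Var. Partial Differential Equations 57 (2018), Paper No. 17.

\bibitem{LuoHou} G. Luo, T. Y. Hou, Potentially singular solutions of the 3D axisymmetric Euler equations, Proc. Natl. Acad. Sci. USA 111 (2014), 12968--12973.

\bibitem{MB} A. Majda, A. Bertozzi, Vorticity and Incompressible Flow, Cambridge University Press, 2002.

\bibitem{Paicu} M. Paicu, \'Equation anisotrope de Navier--Stokes dans des espaces critiques, Rev. Mat. Iberoamericana 21 (2005), 179--235.

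\bibitem{PaicuZhang} M. Paicu, P. Zhang, Global strong solutions to 3-D Navier--Stokes system with strong dissipation in one direction, Sci. China Math. 62 (2019), 1175--1204.

\bibitem{PaicuZhu} M. Paicu, N. Zhu, Stability for the Navier--Stokes and incompressible porous media equations with only vertical dissipation on $\mathbb{R}^2$, arXiv:2611.23937.

\bibitem{ShenWuZhu} C. Shen, D. Wu, Y. Zhu, Global stability and decay for the 2D anisotropic Navier--Stokes equations with fractional horizontal dissipation, arXiv:2611.03224.

\bibitem{UY} M. R. Ukhovskii, V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, J. Appl. Math. Mech. 32 (1968), 52--61.

\bibitem{WangWuZhu} Z. Wang, J. Wu, N. Zhu, Stability and decay for the 2D anisotropic Navier--Stokes equations with fractional horizontal dissipation on $\mathbb{R}^2$, arXiv:2601.16110.

\bibitem{ZhangZhang} P. Zhang, T. Zhang, Global axisymmetric solutions to three-dimensional Navier--Stokes system, Int. Math. Res. Not. (2014), 610--642.

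\end{thebibliography}

\end{document}
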